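\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\qeddef}{{\quad$\diamondsuit$}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Sharp bounds for normalized subframes]{Every unconditional Schauder frame contains a normalized frame: the sharp bounds}
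\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a complex Hilbert space. Yu proved that every unconditional Schauder frame for $H$ has a subsequence whose normalization is a frame. We determine the best lower and the best upper frame bound that can be guaranteed, for every value $K$ of the unconditional constant. A lower bound $A$ can be guaranteed exactly when $A<K^{-2}$. An upper bound $B$ can be guaranteed exactly when it exceeds an explicit threshold, which equals $(\frac{4K}{\pi}+\frac{\pi}{4K})^2$ for $K\ge\pi/\sqrt8$. We also find all pairs $(A,B)$ that can be guaranteed when repetitions are allowed, and show that repetitions are unnecessary for small $A$. The proof includes the sharp form of Tselishchev's rescaling theorem.
\end{abstract}
\maketitle

\section{Introduction}
Let $H$ be a separable infinite-dimensional complex Hilbert space. Following Duffin and Schaeffer \cite{DS52}, a sequence $\set{x_n}$ in $H$ is called a \emph{frame}, with lower bound $A>0$ and upper bound $B$, if
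\begin{equation}\label{frame}
A\norm{u}^2\le\sum_n|\ip{u}{x_n}|^2\le B\norm{u}^2\qquad\text{for all }u\in H.
\end{equation}
The least possible ratio $B/A$ is its \emph{condition number}. Each frame comes with vectors $y_n$ such that
\begin{equation}\label{expansion}
u=\sum_n\ip{u}{y_n}x_n\qquad\text{for all }u\in H,
\end{equation}
where the series converges unconditionally. Any sequence $\set{x_n}$ that admits such an expansion is called an \emph{unconditional Schauder frame}. The uniform boundedness principle then provides $K\ge1$ with
\begin{equation}\label{uncond}
\sum_n|\ip{u}{y_n}\ip{x_n}{v}|\le K\norm{u}\norm{v}\qquad\text{for all }u,v\in H.
\end{equation}
Equivalently, multiplying the terms of \eqref{expansion} by scalars of modulus at most one produces a vector of norm at most $K\norm u$. We say that $\set{x_n}$ is \emph{$K$-unconditional} if the $y_n$ can be chosen to satisfy \eqref{uncond}.

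Two recent theorems lead from \eqref{expansion} back to \eqref{frame}. Tselishchev \cite{Ts25} confirmed a conjecture of Stoeva and Balazs \cite{SB13} by showing that an unconditional Schauder frame can be rescaled into a frame. His proof gives condition number at most $4K^2$. Yu \cite{Yu26} combined this with Bownik's selector theorem \cite{Bo24} and proved that $\set{x_n/\norm{x_n}}_{n\in J}$ is a frame for some $J\subseteq\N$. We call such a family a \emph{normalized subframe}. Yu's statement is qualitative. His proof yields an upper bound of order $K^4$, with an unspecified constant.

Our main result is the sharp form of Yu's theorem. It involves an explicit continuous function $\kappa(K)\ge 1$, defined in \eqref{kappa} below, which satisfies
\begin{equation}\label{kappafacts}
\kappa(1)=1,\qquad \kappa(K)\le\frac{16K^2}{\pi^2},\quad\text{with equality for }K\ge\frac{\pi}{\sqrt8}=1.11\ldots
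\end{equation}

\begin{theorem}\label{main}
Let $K\ge1$, $\kappa=\kappa(K)$ and $A,B>0$.
\begin{enumerate}\setlength\itemsep{0.3em}
\item[(a)] Every $K$-unconditional Schauder frame for $H$ has a normalized subframe with upper bound $B$ if and only if $B>\kappa+2+\kappa^{-1}$.
\item[(b)] Every $K$-unconditional Schauder frame for $H$ has a normalized subframe with lower bound $A$ if and only if $A<K^{-2}$.
\item[(c)] Every $K$-unconditional Schauder frame for $H$ has a normalized subframe with bounds $1/(2\kappa)$ and $2\kappa+6$.
\end{enumerate}
In (a) and (b), the other bound can be chosen to depend only on $K$ and the prescribed bound.\qeddef
\end{theorem}

Thus the optimal orders are $K^{-2}$ and $K^2$, and one subsequence attains both. We can also describe the exact trade-off between the two bounds. A \emph{sampling} of $\set{x_n}$ is a family in which each $x_n/\norm{x_n}$ occurs a finite number $k_n\ge0$ of times. For $A>0$ and $\kappa\ge1$, put
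\begin{equation}\label{defB}
\Bc(A,\kappa)=\min_{0<w<1}\ (\kappa+w)\Bigl(\frac{A}{1-w}+\frac1w+\frac1{\kappa-1+w}\Bigr).
\end{equation}

\begin{theorem}\label{joint}
Let $K\ge1$, $\kappa=\kappa(K)$ and $A,B>0$. Every $K$-unconditional Schauder frame for $H$ has a sampling that is a frame with bounds $A$ and $B$ if and only if $B\ge\Bc(A,\kappa)$. When $A\le1/(4\kappa^2)$, the same criterion holds for normalized subframes.\qeddef
\end{theorem}

For normalized subframes with $1/(4\kappa^2)<A<K^{-2}$, we do not determine the least admissible $B$. The meaning of $\kappa$ is explained by the following sharp version of Tselishchev's theorem.

\begin{theorem}\label{rescale}
Every $K$-unconditional Schauder frame for $H$ can be rescaled into a frame with condition number at most $\kappa(K)$. No smaller number has this property.\qeddef
\end{theorem}

We now describe the earlier ideas that enter the proofs. Tselishchev tests \eqref{uncond} on independent random vectors, as in the little Grothendieck theorem \cite{Pi12}, and he notes that Gaussians improve his constant. We use correlated Gaussians, which lets us exploit \eqref{expansion} as well. Selecting frames by means of the Marcus--Spielman--Srivastava theorem \cite{MSS15} goes back to \cite{NOU16}, \cite{FS19} and \cite{Bo24}. Those arguments lose constant factors, so we prove the rounding lemma that we need directly. Like Kyng, Luh and Song \cite{KLS20}, we work with an expected product of two determinants. The hypothesis of that lemma is related to the two barriers of \cite{BSS12}, to Lehner's formula \cite{Le99}, and to the potentials in \cite{EJ26}, \cite{Ka26} and \cite{Ba26}. Its proof uses log-concavity of matrix-valued functions in the sense of Nakano \cite{Ra13}. A curvature condition of this kind was brought into discrepancy theory by Akbas and Sra \cite{AS26}.

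Section \ref{prelim} collects facts about $\kappa$ and $\Bc$. Section \ref{results} contains the proofs of the three theorems, and Section \ref{apps} gives some consequences.

\section{Preliminaries}\label{prelim}
We write $xx^*$ for the operator $u\mapsto\ip ux x$. Inequalities between self-adjoint operators are meant in the sense of quadratic forms, and operator series converge strongly. All Gaussian vectors are complex, centered and circularly symmetric.

We use two consequences of the Cauchy--Schwarz inequality. First, a frame with frame operator $S=\sum x_nx_n^*$ and condition number at most $K^2$ is $K$-unconditional, with $y_n=S^{-1}x_n$. Second, an orthogonal direct sum of finite $K$-unconditional Schauder frames is $K$-unconditional.

Let $\xi,\zeta$ be jointly Gaussian with unit variances and $|\E\xi\bar\zeta|=\rho$. The classical formula for their absolute product moment is
\[
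\E|\xi\zeta|=\Phi(\rho):=\frac\pi4\,{}_2F_1\bigl(-\tfrac12,-\tfrac12;1;\rho^2\bigr)=\frac\pi4\sum_{k\ge0}q_k\rho^{2k},\qquad q_k=\binom{1/2}{k}^2 .
\]
It follows from the Laguerre expansion $\sqrt t=\frac{\sqrt\pi}2\sum_k(-1)^k\binom{1/2}kL_k(t)$ and the relation $\E L_j(|\xi|^2)L_k(|\zeta|^2)=\delta_{jk}\rho^{2k}$. The function $\Phi$ is convex and $C^1$ on $[0,1]$, and Gauss's summation formula gives $\Phi(1)=1$ and $\Phi'(1)=\frac12$. Write the tangent line at $\rho$ as $t\mapsto\lambda_\rho+\mu_\rho t$, so that
\[
\mu_\rho=\Phi'(\rho)\ge0,\qquad\lambda_\rho=\Phi(\rho)-\rho\,\Phi'(\rho)\in[\tfrac12,\tfrac\pi4],\qquad\lambda_\rho+\mu_\rho\le1.
\]
By convexity and homogeneity, all jointly Gaussian $\xi,\zeta$ satisfy
\begin{equation}\label{gauss}
\E|\xi\zeta|=\max_{0\le\rho\le1}\Bigl(\lambda_\rho\,(\E|\xi|^2\,\E|\zeta|^2)^{1/2}+\mu_\rho\,|\E\xi\bar\zeta|\Bigr).
\end{equation}
For $K\ge1$ we define $\kappa=\kappa(K)\ge1$ by
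\begin{equation}\label{kappa}
\sqrt\kappa+\frac1{\sqrt\kappa}=\min_{0\le\rho\le1}\frac{K^2+\lambda_\rho^2-\mu_\rho^2}{K\lambda_\rho}.
\end{equation}
The right side is continuous in $K$. It is at least $2$ because $K-\lambda_\rho\ge\mu_\rho$. The definition comes from the matrices
\begin{equation}\label{Mrho}
M_\rho(s)=\begin{pmatrix}K-\lambda_\rho/s&-\mu_\rho\\-\mu_\rho&K-\lambda_\rho s\end{pmatrix},\qquad s>0,
\end{equation}
whose determinant is $K^2+\lambda_\rho^2-\mu_\rho^2-K\lambda_\rho(s+s^{-1})$.

\begin{lemma}\label{kappalemma}
The assertions \eqref{kappafacts} hold. Moreover, if $z$ is a standard Gaussian vector in $\C^d$ and $\kappa^{-1/2}\I\le S\le\kappa^{1/2}\I$, then for all unit vectors $u,v$,
\begin{equation}\label{gaussuncond}
\E|\ip{S^{-1/2}u}{z}\ip{S^{1/2}v}{z}|\le K.
\end{equation}
\end{lemma}
\begin{proof}
The quotient in \eqref{kappa} equals $2K$ at $\rho=1$ and $\frac{4K}\pi+\frac\pi{4K}$ at $\rho=0$. This gives $\kappa(1)=1$ and $\kappa\le16K^2/\pi^2$. The minimum is attained at $\rho=0$ exactly when
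\[
\mu_\rho^2\le(\lambda_0-\lambda_\rho)(K^2/\lambda_0-\lambda_\rho)\qquad\text{for all }\rho.
\]
Write $\lambda_\rho=\lambda_0(1-\eta)$, where $\eta=\sum_{k\ge1}(2k-1)q_k\rho^{2k}$. If $K^2\ge\pi^2/8=2\lambda_0^2$, the right side is at least $\lambda_0^2\,\eta(1+\eta)$. On the other hand, $4k^2q_k=(2k-3)^2q_{k-1}$, so Cauchy--Schwarz gives
\[
\frac{\mu_\rho^2}{\lambda_0^2}\le\eta\sum_{k\ge1}\frac{4k^2q_k}{2k-1}\rho^{2k-2}
=\eta\Bigl(1+\sum_{j\ge1}\frac{(2j-1)^2}{2j+1}q_j\rho^{2j}\Bigr)\le\eta(1+\eta).
\]
This proves \eqref{kappafacts}.

For $\kappa^{-1/2}\le s\le\kappa^{1/2}$ and any $\rho$, the matrix $M_\rho(s)$ has nonnegative determinant and a positive diagonal entry. Hence $M_\rho(s)\ge0$. Expanding $u,v$ in an eigenbasis of $S$, we get
$\lambda_\rho\ip{S^{-1}u}u+\lambda_\rho\ip{Sv}v+2\mu_\rho|\ip uv|\le2K$.
Now \eqref{gaussuncond} follows from \eqref{gauss}.
\end{proof}

\begin{lemma}\label{Blemma}
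Let $A>0$, $\kappa\ge1$, and let $\nu=\frac{\kappa}{\kappa+1}\delta_1+\frac1{\kappa+1}\delta_\kappa$.
\begin{enumerate}\setlength\itemsep{0.3em}
\item[(a)] The function $\Bc$ is continuous. It exceeds $\kappa+2+\kappa^{-1}$ and tends to this value as $A\to0$.
\item[(b)] If $A\le1/(4\kappa^2)$, the minimizer $w$ in \eqref{defB} satisfies $A/(1-w)\le1/\kappa$.
\item[(c)] If $0<a<1$, $b>\kappa$ and
$\frac Aa+\int\frac{d\nu(t)}{t-a}=\frac Bb-\int\frac{d\nu(t)}{b-t}$,
then $B\ge\Bc(A,\kappa)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The expression minimized in \eqref{defB} equals
\[
\psi(w)=2-A+\frac{(\kappa+1)A}{1-w}+\frac\kappa w+\frac1{\kappa-1+w}.
\]
It blows up at both endpoints, locally uniformly in $(A,\kappa)$, and (a) can be read off this formula. At the minimizer,
\begin{equation}\label{stationary}
\frac A{(1-w)^2}=\frac\kappa{\kappa+1}\cdot\frac1{w^2}+\frac1{\kappa+1}\cdot\frac1{(\kappa-1+w)^2}.
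\end{equation}
The right side lies between $1/(2w^2)$ and $1/w^2$. Therefore $1/w\le1+\sqrt{2A}$ and $A/(1-w)\le\sqrt A/w$, which gives (b).

For (c), consider
\[
\Psi(a,b)=\frac Aa-\frac{\Bc(A,\kappa)}b+\int\Bigl(\frac1{t-a}+\frac1{b-t}\Bigr)d\nu(t).
\]
This is a convex function of $(a,1/b)$, and $\Psi(1-w,\kappa+w)=(\psi(w)-\Bc(A,\kappa))/(\kappa+w)$. At the minimizer $w$, both $\Psi$ and its derivative along this line vanish, and $\partial_a\Psi=0$ by \eqref{stationary}. Thus $\Psi$ has a critical point with value zero, so $\Psi\ge0$. The hypothesis says that $\Psi(a,b)=(B-\Bc(A,\kappa))/b$.
\end{proof}

For sharpness we use Bernstein's inequality and Gaussian concentration (see \cite{Ve18}), together with the Marchenko--Pastur theorem in the following form.

\begin{theorem}[\cite{Si95}]\label{MP}
Let $\Sigma_d\ge0$ be $d\times d$ matrices whose eigenvalue distributions converge weakly to a probability measure $\omega$. Let $z_j$ be independent standard Gaussian vectors in $\C^d$, and let $n/d\to c\in(0,\infty)$. Then the eigenvalue distribution of $d^{-1}\sum_{j\le n}\Sigma_d^{1/2}z_jz_j^*\Sigma_d^{1/2}$ converges weakly, in probability, to a probability measure $F$. Its Stieltjes transform $m(\zeta)=\int(x-\zeta)^{-1}dF(x)$ satisfies
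\[
m(\zeta)=\int\frac{d\omega(t)}{t\,(c-1-\zeta m(\zeta))-\zeta}\qquad\text{for }\operatorname{Im}\zeta>0.\qquad\diamondsuit
\]
\end{theorem}

\section{Main Results}\label{results}
We first find optimal weights, then round them to integers, and then construct the extremal examples. The theorems are assembled at the end of the section.

In \eqref{expansion} we may discard the terms with $x_n=0$ or $y_n=0$, and absorb $\norm{x_n}$ into $y_n$. Neither change affects \eqref{uncond}.

\begin{lemma}\label{weights}
Suppose that unit vectors $x_n$ and nonzero vectors $y_n$ satisfy \eqref{expansion} and \eqref{uncond}, and let $\kappa=\kappa(K)$. Then there are $c_n>0$ such that
\[
\kappa^{-1/2}\I\le\sum_nc_nx_nx_n^*\le\kappa^{1/2}\I\qquad\text{and}\qquad\sum_nc_n^{-1}y_ny_n^*\le2K\I.
\]
\end{lemma}
\begin{proof}
Fix a minimizer $\rho$ in \eqref{kappa}, and write $\lambda=\lambda_\rho$, $\mu=\mu_\rho$. For $c\in(0,\infty)^N$ define
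\[
Q_c(u,v)=\sum_{n\le N}\Bigl(\frac{\lambda}{c_n}|\ip u{y_n}|^2+\lambda c_n|\ip v{x_n}|^2+2\mu\re\bigl(\ip u{y_n}\ip{x_n}v\bigr)\Bigr).
\]
Let $V$ be the span of $\set{x_n,y_n}_{n\le N}$. Let $(u,v)$ be a Gaussian vector in $V\oplus V$ whose covariance $R$ has trace one. By \eqref{gauss} and \eqref{uncond},
\[
\inf_c\E Q_c(u,v)\le2\,\E\sum_{n\le N}|\ip u{y_n}\ip{x_n}v|\le2K\,\E\norm u\norm v\le K.
\]
The quantity $\E Q_c$ is convex in $c$ and affine in $R$, and $R$ ranges over a compact convex set. By the minimax theorem, there is $c^{(N)}$ with
\[
Q_{c^{(N)}}(u,v)\le(K+N^{-1})(\norm u^2+\norm v^2)
\]
for all $u,v\in V$, and hence for all $u,v\in H$. Testing on $(y_n,0)$ and $(0,x_n)$ shows that $\lambda\norm{y_n}^2/(K+1)\le c^{(N)}_n\le(K+1)/\lambda$. Along a subsequence, $c_n^{(N)}\to c_n>0$ for every $n$. Put $S=\sum c_nx_nx_n^*$ and $S'=\sum c_n^{-1}y_ny_n^*$. Fatou's lemma and \eqref{expansion} give
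\begin{equation}\label{limitform}
\lambda\ip{S'u}u+\lambda\ip{Sv}v+2\mu\re\ip uv\le K(\norm u^2+\norm v^2).
\end{equation}
In particular $S,S'\le(K/\lambda)\I\le2K\I$.

By \eqref{expansion} and Cauchy--Schwarz, $|\ip uv|^2\le\ip{S'u}u\ip{Sv}v$. Taking $v=u$ shows that $S$ is invertible, and taking $v=S^{-1}u$ shows that $S'\ge S^{-1}$. So \eqref{limitform} holds with $S^{-1}$ in place of $S'$. Let $s$ belong to the spectrum of $S$. Taking for $u,v$ multiples of an approximate eigenvector, we find that the matrix \eqref{Mrho} is positive semidefinite. Its determinant is then nonnegative, which means $s+s^{-1}\le\kappa^{1/2}+\kappa^{-1/2}$.
\end{proof}

For the next two lemmas, fix unit vectors $x_1,\dots,x_N\in\C^d$ and numbers $p_n\in[0,1]$. Put $T_n=x_nx_n^*$ and $m_n=p_n(1-p_n)$. We work in the real vector space of pairs $Y=(U,L)$ of Hermitian $d\times d$ matrices, and $\partial_E$ denotes the derivative in the direction $E$. Let $\ba_n=(T_n,0)$ and $\bb_n=(0,T_n)$. Define polynomials and open sets by downward recursion:
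\begin{align*}
h_N(Y)&=\det U\det L,&\Omega_N&=\set{Y: U,L\text{ are positive definite}},\\
h_{n-1}&=(1-m_n\partial_{\ba_n}\partial_{\bb_n})h_n,&\Omega_{n-1}&=\set{Y\in\Omega_n:h_{n-1}(Y)>0}.
\end{align*}
Let $g_n,g_n'$ be the gradients of $h_n$ in $U$ and in $L$, so that $\partial_{(F,F')}h_n=\tr(g_nF)+\tr(g_n'F')$. The determinant is affine in each rank-one direction. Hence $\partial_{\ba_j}^2h_n=\partial_{\bb_j}^2h_n=0$, and
\begin{equation}\label{taylor}
h_n(Y+\alpha\ba_j-\beta\bb_j)=(1+\alpha\partial_{\ba_j}-\beta\partial_{\bb_j}-\alpha\beta\,\partial_{\ba_j}\partial_{\bb_j})h_n(Y).
\end{equation}

\begin{lemma}\label{nakano}
The following statements hold for $0\le n\le N$.
\begin{enumerate}\setlength\itemsep{0.3em}
\item[(i)] The polynomial $h_n$ vanishes on $\partial\Omega_n$. On $\Omega_n$, the matrices $g_n,g_n'$ are positive definite, and every iterated derivative of $h_n$ along positive semidefinite pairs is nonnegative.
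\item[(ii)] If $Y\in\Omega_n$, $\alpha\beta\ge0$ and $h_n(Y+\alpha\ba_j-\beta\bb_j)>0$, then $Y+\alpha\ba_j-\beta\bb_j\in\Omega_n$.
\item[(iii)] For any directions $E_1,\dots,E_k$, with $\partial_j=\partial_{E_j}$, the Hermitian block matrix
\[
\Theta=\bigl[\partial_j\partial_lg_n-(\partial_jg_n)\,g_n^{-1}(\partial_lg_n)\bigr]_{j,l=1}^k
\]
is negative semidefinite on $\Omega_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
First, (i) implies (ii). By \eqref{taylor} and (i), $h_n$ is concave on the segment joining the two points. It is therefore positive on this segment, so the segment does not meet $\partial\Omega_n$. We prove (i) and (iii) by downward induction.

Let $n=N$, and regard $Y$ as a block diagonal matrix. Statement (i) follows from the identity $\partial_{v_1v_1^*}\cdots\partial_{v_kv_k^*}\det Y=\det Y\cdot\det[v_i^*Y^{-1}v_j]$. For (iii), note that $g_N=h_NU^{-1}$. After a congruence we may assume that $U=L=\I$. With $E_j=(F_j,F_j')$, differentiation gives
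\[
\Theta_{jl}=F_lF_j-\tr(F_jF_l)\I-\tr(F_j'F_l')\I.
\]
Given $f_1,\dots,f_k\in\C^d$, put $t_{\alpha\beta\gamma}=\sum_j(F_j)_{\alpha\beta}\overline{f_j(\gamma)}$. Then
\[
\sum_{j,l}f_j^*F_lF_jf_l=\sum_{\alpha,\beta,\gamma}t_{\alpha\beta\gamma}\overline{t_{\alpha\gamma\beta}}\le\sum_{\alpha,\beta,\gamma}|t_{\alpha\beta\gamma}|^2=\sum_{j,l}\tr(F_jF_l)f_j^*f_l.
\]
The last equality, applied to the $F'_j$, also shows that $\sum\tr(F_j'F_l')f_j^*f_l\ge0$. Hence $\Theta\le0$.

Now assume the lemma for some $n\ge1$, and fix $Y\in\Omega_{n-1}$. Choose $\alpha,\beta\ge0$ with $\alpha\beta=m_n$ and $\alpha\,\partial_{\ba_n}h_n(Y)=\beta\,\partial_{\bb_n}h_n(Y)$, and set $D=\alpha\ba_n-\beta\bb_n$. Since $\partial_Dh_n=\partial_Dh_{n-1}$, formula \eqref{taylor} gives the polynomial identities
\begin{equation}\label{average}
h_n(Z\pm D)=h_{n-1}(Z)\pm\partial_Dh_{n-1}(Z).
\end{equation}
At $Z=Y$ the last term vanishes, so $Y\pm D\in\Omega_n$ by (ii). By \eqref{average}, each derivative of $h_{n-1}$ at $Y$ is the average of the corresponding derivatives of $h_n$ at $Y\pm D$. This proves the positivity assertions in (i). A boundary point of $\Omega_{n-1}$ that lies in $\Omega_n$ is a zero of $h_{n-1}$ by definition. At one that lies in $\partial\Omega_n$, we have $0\le h_{n-1}=-m_n\partial_{\ba_n}\partial_{\bb_n}h_n\le0$. Thus (i) holds for $n-1$.

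To prove (iii) for $n-1$, we may enlarge the list of directions and assume $E_1=D$. Write $g=g_{n-1}$ and $g_\pm=g_n(\cdot\pm D)=g\pm\partial_Dg$, and evaluate everything at $Y$. For $f=(f_1,\dots,f_k)$ put
\[
q=\sum_l(\partial_lg)f_l,\qquad q_\pm=\sum_l(\partial_lg_\pm)f_l,\qquad e=(\Theta f)_1.
\]
Then $q_\pm=g_\pm g^{-1}q\pm e$. The induction hypothesis at $Y\pm D$ gives
\[
\sum_{j,l}f_j^*(\partial_j\partial_lg)f_l\le\frac12\sum_\pm q_\pm^*g_\pm^{-1}q_\pm=q^*g^{-1}q+\frac12\,e^*(g_+^{-1}+g_-^{-1})e.
\]
So there is $C>0$, independent of $f$, such that
\begin{equation}\label{almost}
f^*\Theta f\le C\norm{(\Theta f)_1}^2.
\end{equation}
In addition, $\Theta_{11}=-2m_n\partial_{\ba_n}\partial_{\bb_n}g-(\partial_Dg)g^{-1}(\partial_Dg)\le0$ by (i). Given $f$, we can therefore solve $(C^{-1}\I-\Theta_{11})v=(\Theta f)_1$ for $v\in\C^d$. The vector $\tilde f=f+(v,0,\dots,0)$ satisfies $(\Theta\tilde f)_1=v/C$. Applying \eqref{almost} to $\tilde f$, we conclude that
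\[
f^*\Theta f=\tilde f^*\Theta\tilde f-\frac2C\norm v^2+v^*\Theta_{11}v\le-\frac1C\norm v^2\le0.\qedhere
\]
\end{proof}

\begin{lemma}\label{rounding}
Let $X,X'$ be positive definite, and let $r_n,s_n$ be numbers with $T_n\le r_nX$ and $T_n\le s_nX'$. Suppose that
\[
U_0\ge X+\sum_{n\le N}m_ns_nT_n\qquad\text{and}\qquad L_0\ge X'+\sum_{n\le N}m_nr_nT_n.
\]
Then for each $\epsilon>0$ there are $\delta_n\in\set{0,1}$ such that
\[
-L_0-\epsilon\I\le\sum_{n\le k}(\delta_n-p_n)T_n\le U_0+\epsilon\I\qquad\text{for all }k\le N.
\]
\end{lemma}
\begin{proof}
Write $h=h_0$ and $g=g_0$, and put $G=g_0/h$ and $G'=g_0'/h$ on $\Omega_0$. We claim that, on $\Omega_0$,
\begin{equation}\label{dyson}
G^{-1}\ge U-\sum_nm_n\ip{G'x_n}{x_n}T_n,\qquad (G')^{-1}\ge L-\sum_nm_n\ip{Gx_n}{x_n}T_n.
\end{equation}
Apply $\prod_n(1-m_n\partial_{\ba_n}\partial_{\bb_n})$ to the identity $g_NU=h_N\I$. The Leibniz rule and $\partial_{\bb_n}^2g_N=0$ give
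\[
\Lambda:=gU-h\I=\sum_nm_n(\partial_{\bb_n}g)T_n.
\]
Apply $\sum_jm_jT_j\partial_{\bb_j}$ to this equation, and use Lemma \ref{nakano}(iii) with the directions $\bb_j$. We obtain
\[
\Lambda^*U-\sum_jm_j(\partial_{\bb_j}h)T_j=\sum_{j,n}m_jm_nT_j(\partial_{\bb_j}\partial_{\bb_n}g)T_n\le\Lambda^*g^{-1}\Lambda.
\]
Here $\Lambda^*g^{-1}\Lambda=\Lambda^*U-h(U-G^{-1})$ and $\partial_{\bb_j}h=h\ip{G'x_j}{x_j}$. This proves the first inequality in \eqref{dyson}. The second follows by the symmetry between $U$ and $L$.

Next, let $Y(t)=(U_0+t\I,L_0+t\I)$. Each $h_n(Y(t))$ is monic of degree $2d$. So for large $t$ we have $Y(t)\in\Omega_0$ and $G,G'=O(1/t)$. Let $(t_0,\infty)$ be the largest half-line in $(0,\infty)$ on which
\begin{equation}\label{good}
Y(t)\in\Omega_0,\qquad G\le X^{-1},\qquad G'\le(X')^{-1}.
\end{equation}
On this half-line $\frac d{dt}\log h(Y(t))=\tr G+\tr G'$ is bounded. Hence $h(Y(t_0))>0$, and $Y(t_0)\in\Omega_0$ by Lemma \ref{nakano}(i). Thus \eqref{good} holds at $t_0$, and there $\ip{Gx_n}{x_n}\le r_n$ and $\ip{G'x_n}{x_n}\le s_n$. Now \eqref{dyson} gives $G^{-1}\ge X+t_0\I$ and $(G')^{-1}\ge X'+t_0\I$. If $t_0$ were positive, \eqref{good} would hold in a neighborhood of $t_0$. Therefore $t_0=0$.

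Finally, start from $Y_0=Y(\epsilon)\in\Omega_0$. Suppose that $Y_{n-1}\in\Omega_{n-1}$, and let $\delta$ be a Bernoulli variable with mean $p_n$. By \eqref{taylor},
\[
\E\,h_n\bigl(Y_{n-1}+(p_n-\delta)(\ba_n-\bb_n)\bigr)=h_{n-1}(Y_{n-1})>0.
\]
By Lemma \ref{nakano}(ii), some $\delta_n\in\set{0,1}$ gives a point $Y_n=Y_{n-1}+(p_n-\delta_n)(\ba_n-\bb_n)$ in $\Omega_n$. Every $Y_k$ lies in $\Omega_N$, which gives the required inequalities.
\end{proof}

Since Lemma \ref{rounding} controls all partial sums, it passes to infinite dimensions without loss. The next lemma takes the place of \cite[Lemma 3.2]{Yu26}. In it, $\kappa\ge1$ is arbitrary.

\begin{lemma}\label{selection}
Let $x_n\in H$ be unit vectors, let $T_n=x_nx_n^*$, and let $c_n\ge0$ satisfy $\I\le\sum c_nT_n\le\kappa\I$. For any $\tau>0$ and $0<w<1$, there are integers $0\le k_n\le\lceil\tau c_n\rceil$ such that
\[
(1-w)\tau\,\I\le\sum_nk_nT_n\le(\kappa+w)\Bigl(\tau+\frac1w+\frac1{\kappa-1+w}\Bigr)\I.
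\]
In particular, $k_n\in\set{0,1}$ for all $n$ if $\tau\le1/\kappa$.
\end{lemma}
\begin{proof}
The last statement holds because $c_n\le\kappa$. Replacing $x_n$ by $\lceil\tau c_n\rceil$ copies that share its weight equally, we may assume that $\tau c_n\le1$. Put $S=\sum c_nT_n$ and
\[
\sigma=\tau+\frac1w+\frac1{\kappa-1+w},\qquad A=(1-w)\tau,\qquad B=(\kappa+w)\sigma.
\]
The operators $X=B\I-\sigma S$ and $X'=\tau S-A\I$ are positive and invertible. Let $r_n=\ip{X^{-1}x_n}{x_n}$ and $s_n=\ip{(X')^{-1}x_n}{x_n}$, so that $T_n\le r_nX$ and $T_n\le s_nX'$. The function $t\mapsto(\kappa+w-t)^{-1}+(t-1+w)^{-1}$ is convex on $[1,\kappa]$ and equals $\sigma-\tau$ at both endpoints. Hence $\sigma r_n+\tau s_n\le\sigma-\tau$, that is,
\[
\tau(1+s_n)\le\sigma(1-r_n).
\]
In particular $r_n<1$. Let $p_n=\min\set{1,\tau c_n/(1-r_n)}$ and $m_n=p_n(1-p_n)$. Then
\[
p_n+m_ns_n\le\sigma c_n\qquad\text{and}\qquad p_n-m_nr_n\ge\tau c_n.
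\]
Indeed, if $p_n<1$ this follows from $m_n\le p_n$. If $p_n=1$, then $\tau c_n\le1$ and $\sigma c_n\ge\sigma(1-r_n)/\tau\ge1$. Consequently $W=\sum p_nT_n$ converges, and for every $N$,
\[
B\I-W\ge X+\sum_{n\le N}m_ns_nT_n,\qquad W-A\I\ge X'+\sum_{n\le N}m_nr_nT_n.
\]

Choose increasing finite-dimensional subspaces $V_N\ni x_1,\dots,x_N$ with dense union. Compress all these inequalities to $V_N$, and apply Lemma \ref{rounding} with $\epsilon=1/N$. We get $\delta_n^{(N)}\in\set{0,1}$ such that, for all $k\le N$ and all unit vectors $u\in V_N$,
\[
A-\frac1N\le\sum_{n\le k}\delta_n^{(N)}|\ip u{x_n}|^2+\sum_{n>k}p_n|\ip u{x_n}|^2\le B+\frac1N.
\]
Along a subsequence, $\delta_n^{(N)}\to k_n$ for every $n$. It follows that $A\I\le\sum_{n\le k}k_nT_n+\sum_{n>k}p_nT_n\le B\I$ for every $k$. The second sum tends strongly to zero as $k\to\infty$, which completes the proof.
\end{proof}

We turn to the extremal examples. A single Gaussian model turns out to be extremal for both the rescaling and the rounding. Fix $\kappa\ge1$. Let $\Sigma=\Sigma_d$ be a diagonal $d\times d$ matrix with entries in $\set{1,\kappa}$, whose eigenvalue distribution tends to
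\[
\omega=\frac{\kappa^2\delta_1+\delta_\kappa}{\kappa^2+1}.
\]
Put $\gamma=\int t\,d\omega(t)$. Then $t\,d\omega(t)=\gamma\,d\nu(t)$, with $\nu$ as in Lemma \ref{Blemma}. Let $z_1,z_2,\dots$ be independent standard Gaussian vectors in $\C^d$, and put $\xi_j=(\gamma d)^{-1/2}\Sigma^{1/2}z_j$.

\begin{lemma}\label{random}
Let $0<A_1<B_1<\Bc(A_1,\kappa)$. With probability tending to one as $d\to\infty$, there are no integers $0\le k_j\le B_1$ with $\sum_{j\le d^2}k_j\le B_1d$ and
\[
A_1\I\le\sum_{j\le d^2}k_j\xi_j\xi_j^*\le B_1\I.
\]
\end{lemma}
\begin{proof}
The function $f(x)=(\sqrt{A_1}-\sqrt x)_+^2+(\sqrt x-\sqrt{B_1})_+^2$ is convex on $[0,\infty)$ and vanishes exactly on $[A_1,B_1]$. Let $W_n=\sum_{j\le n}\xi_j\xi_j^*$. We claim that there is $\eta>0$ such that, for all large $d$,
\begin{equation}\label{mean}
\E\tr f(W_n)\ge\eta d\qquad\text{for all }n\le B_1d.
\end{equation}
Otherwise $d^{-1}\E\tr f(W_n)\to0$ along a sequence with $n/d\to c$. Since $f(0)>0$, we have $c\ge1$. By Theorem \ref{MP}, the limiting distribution $F$ is supported in $[A_1,B_1]$, and
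\begin{equation}\label{mpeq}
m(\zeta)=\int\frac{d\omega(t)}{t\ell(\zeta)-\zeta},\qquad\text{where }\ \gamma\ell(\zeta)=c-1-\zeta m(\zeta)=c+\int\frac{x\,dF(x)}{\zeta-x}.
\end{equation}
Both $m$ and $\ell$ are analytic off $[A_1,B_1]$. For real $\zeta$ near $-\infty$, the denominators $t\ell(\zeta)-\zeta$ with $t\in\set{1,\kappa}$ are positive. They remain positive on $(-\infty,A_1)$, since at a first zero \eqref{mpeq} would force $m$ to blow up. In the same way, they are negative on $(B_1,\infty)$, where also $\ell>0$.

By continuity of $\Bc$, choose $0<A_0<A_1$ and $B_0>B_1$ with $B_0<\Bc(A_0,\kappa)$. The signs just found show that $a=A_0/\ell(A_0)$ lies in $(0,1)$ and that $b=B_0/\ell(B_0)>\kappa$. At $\zeta=A_0$ and $\zeta=B_0$, equation \eqref{mpeq} can be rewritten as
\[
\frac c\gamma=\ell(\zeta)+\int\frac{d\nu(t)}{t-\zeta/\ell(\zeta)}.
\]
Equating the two right sides and using Lemma \ref{Blemma}(c), we get $B_0\ge\Bc(A_0,\kappa)$. This contradiction proves \eqref{mean}.

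Now fix admissible integers $k_j$ with sum $n$, and let $W=\sum k_j\xi_j\xi_j^*$. Split the $n$ summands of $W_n$ into groups of sizes $k_j$. From each nonempty group pick one summand uniformly at random, and multiply it by the size of the group. The resulting sum is distributed as $W$, and its average over the picks is $W_n$. As $\tr f$ is convex, Jensen's inequality gives $\E\tr f(W)\ge\eta d$.

The variable $\varphi=(\tr f(W))^{1/2}$ is the Euclidean distance from the vector of singular values of the matrix with columns $\sqrt{k_j}\,\xi_j$ to the cube $[\sqrt{A_1},\sqrt{B_1}]^d$. That vector is a $1$-Lipschitz function of the matrix in the Hilbert--Schmidt norm. So $\varphi$ is an $O(d^{-1/2})$-Lipschitz function of $(z_j)$, and $\E\varphi^2\ge\eta d$. Gaussian concentration gives $\mathbb P(\varphi=0)\le e^{-\eta'd^2}$ for large $d$, with $\eta'>0$ independent of $d$ and $(k_j)$. There are at most $(d^2+1)^{B_1d}$ choices of $(k_j)$, so a union bound finishes the proof.
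\end{proof}

\begin{lemma}\label{upperexample}
Let $K\ge1$, $\kappa=\kappa(K)$, $A>0$ and $B<\Bc(A,\kappa)$. For some $d$ there is a finite $K$-unconditional frame for $\C^d$, with bounds $1$ and $\kappa$, none of whose samplings is a frame with bounds $A$ and $B$.
\end{lemma}
\begin{proof}
It suffices to construct, for each $\epsilon>0$, such a frame that is $(K+\epsilon)$-unconditional. Indeed, for $K=1$ the frame is tight and so is $1$-unconditional. For $K>1$ we apply the construction to a slightly smaller $K$. This is allowed because $\Bc$ and $\kappa$ are continuous, and $\kappa$ is increasing by \eqref{kappa}.

Since $\Bc(A,\kappa)>A$, we may assume that $B>A$. Choose $0<A_1<A$ and $B_1>B$ with $B_1<\Bc(A_1,\kappa)$. By Bernstein's inequality, $\max_{j\le d^2}\bigl|\norm{\xi_j}-1\bigr|\to0$ in probability. We also have, in probability,
\begin{equation}\label{lln}
\sup_{\norm u=\norm v=1}\Bigl|\frac1{d^2}\sum_{j\le d^2}|\ip u{z_j}\ip v{z_j}|-\E|\ip u{z_1}\ip v{z_1}|\Bigr|\longrightarrow0.
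\end{equation}
To see this, fix a small $\theta>0$. The summands are uniformly subexponential, so for fixed $u,v$ a deviation larger than $\theta$ has probability at most $2e^{-c\theta^2d^2}$, with $c>0$ absolute. A union bound covers the at most $(3/\theta)^{4d}$ pairs from a $\theta$-net of the sphere. Both terms in \eqref{lln} are seminorms in each of $u$ and $v$, so the deviation is then $O(\theta)$ on the whole sphere.

For each large $d$, fix a realization such that these two errors tend to zero and the conclusion of Lemma \ref{random} holds. Taking $u=v$ in \eqref{lln} shows that $C=d^{-2}\sum_{j\le d^2} z_jz_j^*$ satisfies $\norm{C-\I}\to0$. Define
\[
x_j=d^{-1}\Sigma^{1/2}C^{-1/2}z_j,\qquad y_j=\Sigma^{-1}x_j\qquad(j\le d^2).
\]
The frame operator of $\set{x_j}$ is $\Sigma$, and \eqref{expansion} holds. By \eqref{lln}, and by \eqref{gaussuncond} with $S=\kappa^{-1/2}\Sigma$, inequality \eqref{uncond} holds with constant $K+o(1)$.

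Suppose that a sampling with multiplicities $k_j$ has bounds $A$ and $B$. Then $k_j\le B$, and taking the trace gives $\sum k_j\le Bd$. We have $x_j/\norm{x_j}=R\xi_j/\norm{R\xi_j}$, where $R=\Sigma^{1/2}C^{-1/2}\Sigma^{-1/2}$ satisfies $\norm{R-\I}\to0$. Hence the spectrum of $\sum k_j\xi_j\xi_j^*$ lies in $[A-o(1),B+o(1)]$. For large $d$ this contradicts Lemma \ref{random}.
\end{proof}

\begin{lemma}\label{lowerexample}
For each $K\ge1$ there is a frame for $H$ with bounds $K^{-2}$ and $1$ that has no normalized subframe with lower bound $K^{-2}$.
\end{lemma}
\begin{proof}
Fix $N\in\N$. Choose $0<\beta<K^{-2}$ and $n\ge2$ so that, with $\alpha=(n-\beta)/(n-1)$, the positive number $\eta=K^{-2}-\beta/\alpha$ is less than $1/N$. Let $v=n^{-1/2}(1,\dots,1)\in\C^n$ and $\Gamma=\beta vv^*+\alpha(\I-vv^*)$. The diagonal entries of $\Gamma$ equal one, so the columns of $\Gamma^{1/2}$ are unit vectors with frame operator $\Gamma$.

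Work in $\C e\oplus(\C^n)^N$, where $\norm e=1$, and let $v_j$ be the copy of $v$ in the $j$th copy of $\C^n$. Take the columns of $\Gamma^{1/2}$ in each copy with weight $1/\alpha$, the vectors $(e\pm v_j)/\sqrt2$ with weight $\eta$, and $e$ with weight $1-N\eta$. Multiply each vector by the square root of its weight. The frame operator is then $K^{-2}$ on the span of the $v_j$, and the identity on its orthogonal complement.

Consider a normalized subframe with lower bound $K^{-2}>\beta$. Testing on $v_j$ shows that it contains one of $(e\pm v_j)/\sqrt2$ for every $j$. Testing on $e$ then shows that its upper bound is at least $N/2$. The orthogonal direct sum of these frames over all $N$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{joint}]
Multiply the weights of Lemma \ref{weights} by $\sqrt\kappa$. Apply Lemma \ref{selection} with the minimizer $w$ in \eqref{defB} and with $\tau=A/(1-w)$. This gives a sampling with bounds $A$ and $\Bc(A,\kappa)$. If $A\le1/(4\kappa^2)$, then $\tau\le1/\kappa$ by Lemma \ref{Blemma}(b), so no index is repeated. Conversely, if $B<\Bc(A,\kappa)$, a direct sum of infinitely many copies of the frame in Lemma \ref{upperexample} has no sampling with bounds $A$ and $B$.
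\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) If $B>\kappa+2+\kappa^{-1}$, then $B\ge\Bc(A,\kappa)$ for small $A$ by Lemma \ref{Blemma}(a), and Theorem \ref{joint} applies. Otherwise $B<\Bc(1/k,\kappa)$ for all $k\in\N$. The direct sum over $k$ of the corresponding frames from Lemma \ref{upperexample} then has no normalized subframe with upper bound $B$.

(b) Necessity follows from Lemma \ref{lowerexample}, since that frame is $K$-unconditional. For sufficiency, take $x_n,y_n,c_n$ as in Lemma \ref{weights}. Averaging over independent random signs gives
\[
\sum_n|\ip u{y_n}|^2=\E\Bigl\|\sum_n\pm\ip u{y_n}x_n\Bigr\|^2\le K^2\norm u^2.
\]
For $R>0$ put $\ell_n=\min\set{1,Rc_n}$ and $\tau=(K^2+2K/R)^{-1}$. Since $\ell_n^{-1}\le1+(Rc_n)^{-1}$, we have $\sum\ell_n^{-1}y_ny_n^*\le\tau^{-1}\I$. By \eqref{expansion} and Cauchy--Schwarz,
\[
\tau\I\le\sum_n\ell_nx_nx_n^*\le R\sqrt\kappa\,\I.
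\]
Apply Lemma \ref{selection} to the weights $\ell_n/\tau$, with $R\sqrt\kappa/\tau$ in place of $\kappa$. As $\ell_n\le1$, we obtain a normalized subframe with lower bound $(1-w)\tau$. This exceeds $A$ when $R$ is large and $w$ is small, and the upper bound depends only on $K$, $R$ and $w$.

(c) Apply Lemma \ref{selection} to the weights $\sqrt\kappa\,c_n$, with $\tau=1/\kappa$ and $w=\frac12$. The lower bound is $1/(2\kappa)$, and the upper bound is $2\kappa+3+\frac1{2\kappa}+\frac2{2\kappa-1}\le2\kappa+6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rescale}]
The first assertion is Lemma \ref{weights}, with weight zero on the discarded terms. Suppose that some $\kappa'<\kappa$ always sufficed. Lemma \ref{selection}, with $\tau$ small and $w$ close to one, would then always give normalized subframes with upper bound arbitrarily close to $\kappa'+2+1/\kappa'$. This contradicts Theorem \ref{main}(a).
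\end{proof}

\begin{remark}
The coefficient functionals must be allowed to change. Yu \cite[Remark 3.4(b)]{Yu26} asks whether $J$ can be chosen so that $\set{x_n/\norm{x_n}}_{n\in J}$ and $\set{\norm{x_n}y_n}_{n\in J}$ are both frames. This fails already for $K=1$. Let $\set{e_k}$ be an orthonormal basis, and list the pair $(x,y)=(e_k,e_k/k)$ exactly $k$ times. If $\set{x_n}_{n\in J}$ has upper bound $B$, then $\sum_{n\in J}|\ip{e_k}{y_n}|^2\le B/k^2$ for every $k$.\qeddef
\end{remark}

\section{Applications}\label{apps}
\subsection{Semi-normalized systems}
The applications in \cite{Yu26} mostly concern sequences whose norms are bounded above and below. For these, Theorem \ref{main}(c) and the inequality $2\kappa(K)\le4K^2$ give explicit bounds.

\begin{corollary}
A $K$-unconditional Schauder frame with $0<m\le\norm{x_n}\le M$ contains a frame with bounds $m^2/(4K^2)$ and $(4K^2+6)M^2$.\qeddef
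\end{corollary}

For exponentials on a set $S\subseteq\R^d$ of finite measure, take $m^2=M^2=|S|$. For a Gabor system with window $\phi$, take $m=M=\norm\phi$. The bounds do not otherwise depend on $S$ or on $\phi$.

\subsection{Frames with a given condition number}
The thresholds can also be expressed through the condition number, when the original sequence is already a frame.

\begin{corollary}
Let $\kappa\ge1$. Every frame for $H$ with condition number at most $\kappa$ has a normalized subframe with upper bound $B$ if and only if $B>\kappa+2+\kappa^{-1}$. Every such frame has one with lower bound $A>0$ if and only if $A<\kappa^{-1}$.
\end{corollary}
\begin{proof}
For sufficiency use Lemma \ref{selection}, first with $\tau\to0$ and $w\to1$, and then with $\tau=1/\kappa$ and $w\to0$. By continuity and \eqref{kappafacts}, $\kappa=\kappa(K)$ for some $K$. The direct sum used in the proof of Theorem \ref{main}(a) has bounds $1$ and $\kappa$, which gives the first necessity statement. The second is Lemma \ref{lowerexample}, with $\sqrt\kappa$ in place of $K$.
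\end{proof}

\subsection{Simultaneous rescaling}
Tselishchev \cite[Section 2]{Ts25} proved that there is a constant $C\le2$ with the following property. Whenever nonzero vectors $x_n,y_n$ satisfy \eqref{uncond}, there are $c_n>0$ with
\[
\sum_n c_nx_nx_n^*\le CK\I\qquad\text{and}\qquad\sum_n c_n^{-1}y_ny_n^*\le CK\I.
\]
He raised the problem of finding the best $C$. The Gaussian improvement that he suggested turns out to be optimal.

\begin{corollary}
Over the complex field, the best constant is $C=4/\pi$.
\end{corollary}
\begin{proof}
Run the proof of Lemma \ref{weights} with $\rho=0$. Then $\mu=0$, so \eqref{limitform} does not require \eqref{expansion}, and it gives $C\le1/\lambda_0=4/\pi$. Conversely, any admissible $C$ rescales every $K$-unconditional Schauder frame into a frame with bounds $(CK)^{-1}$ and $CK$. By Theorem \ref{rescale}, $C^2K^2\ge\kappa(K)$, and $\kappa(K)=16K^2/\pi^2$ for $K\ge\pi/\sqrt8$.
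\end{proof}

\end{document}
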